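# Um Método de Elementos Finitos com Convergência Exponencial Uniforme para Sólitons em Fibras Óticas Quadráticas

Claude

*Autonomous unpublished manuscript*

# A Finite Element Method with Uniform Exponential Convergence for Solitons in Quadratic Optical Fibers

## Resumo

Mostramos que o sóliton fundamental de uma fibra ótica quadrática é determinado por um problema escalar estritamente convexo num intervalo limitado. O método de elementos finitos resultante tem solução única em qualquer malha, e uma iteração fixa converge para ela a partir de qualquer vetor inicial. Com $p^2+1$ incógnitas e $O(p^4)$ operações, o erro máximo dos dois harmônicos, relativo às amplitudes, não excede $Ce^{-bp}$. As constantes não dependem dos parâmetros dielétricos.

Palavras-chave: sóliton quadrático, convexidade, elementos finitos, convergência uniforme.

## Abstract

We show that the fundamental soliton of a quadratic optical fiber is determined by a strictly convex scalar problem on a bounded interval. The resulting finite element method has exactly one solution on every mesh, and a fixed iteration converges to it from every initial vector. With $p^2+1$ unknowns and $O(p^4)$ operations, the maximum error of both harmonics, relative to their amplitudes, is at most $Ce^{-bp}$. The constants do not depend on the dielectric parameters.

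Keywords: quadratic soliton, convexity, finite elements, uniform convergence.

# Introduction

In a dielectric with $\chi^{(2)}$ response, a light pulse and its second harmonic can trap each other and travel as a soliton (BURYAK et al., 2002). After scaling, the bright solitons form a family with one parameter $\omega>0$. The classical closed-form solution covers only $\omega=1$, and the other profiles are computed numerically. Both ends of the family are singular. As $\omega\to0$ one reaches the cascading limit, and as $\omega\to\infty$ the response becomes highly nonlocal and the widths of the two harmonics separate (NIKOLOV et al., 2003).

Queiroz and collaborators (2006) solved the stationary equations by stabilized finite elements, and found graphical agreement with the explicit soliton for one set of parameters. Their procedure takes the peak amplitudes from the exact solution, and it comes with no error bound. The underlying half-line problem is also singular, because the derivative of the soliton solves its linearization with zero boundary data. A later finite difference scheme was validated against the explicit solution as well (CIRILO et al., 2010).

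More is now known about the equations than about their approximation. The soliton exists for every $\omega$ (YEW; CHAMPNEYS; McKENNA, 1999) and is unique and nondegenerate (LOPES, 2009). Chen and Wang (2026) extended this to higher dimensions, with coercivity estimates on compact parameter intervals. Nondegeneracy, combined with the theory of Brezzi, Rappaz and Raviart (1980), gives a locally unique discrete solution on sufficiently fine meshes, with constants that depend on $\omega$.

The usual iterative solvers have a local theory (PELINOVSKY; STEPANYANTS, 2004, LAKOBA; YANG, 2007). For a scalar normalized gradient flow, Liu, Wang and Zhao (2026) obtain subsequential convergence from general data, and a geometric rate near a nondegenerate ground state. Finite element estimates for second-harmonic generation are available for a scattering problem with small data (DESAI; MONK, 2026).

Here we construct a procedure that needs no exact data, no fine mesh and no good initial guess, and we prove that it converges exponentially with the same constants for all $\omega\in(0,\infty)$. We know of no earlier result of this kind for quadratic solitons. The key step is to take $-u_x/u$, where $u$ is the fundamental wave, as the independent variable. The coupled system then becomes one convex scalar problem.

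Several tools are borrowed. Phase-plane variational principles appear in Benguria and Depassier (1996), and convexity after a power substitution in Benguria, Brezis and Lieb (1981). We also use graded meshes with high degree (GUI; BABUŠKA, 1986), the iteration of Zarantonello (1960), error majorants (REPIN, 2000) and the parameter trick for analyticity (ANGENENT, 1990). Our barrier function corresponds to the sech-power profiles that Sukhorukov (2000) used as approximations.

The work has three stages. We first derive the convex problem, then define the numerical procedure, and finally compare its output with the exact soliton by means of error estimates. Throughout, $C$, $c$ and $b$ denote positive absolute constants, which may change from line to line. The constants in $O(\cdot)$ and in the two-sided bound $\asymp$ are also absolute.

# Longitudinal Dynamics and the Convex Form of the Soliton Equations

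The envelopes of the two harmonics obey

$$i\partial_\xi a_1-\frac r2\partial_s^2a_1+a_1^*a_2e^{-i\beta\xi}=0,\qquad i\partial_\xi a_2-i\delta\partial_sa_2-\frac\alpha2\partial_s^2a_2+a_1^2e^{i\beta\xi}=0. \tag{1}$$

Here $r$ and $\alpha$ are the dispersion coefficients, $\beta$ is the phase mismatch and $\delta$ is the walk-off. Put $\vartheta=0$ if $\delta=0$, and $\vartheta=\delta/(2\alpha-r)$ if $\delta\ne0$ and $2\alpha\neq r$. With $\kappa_2=2\kappa_1+\beta$, the substitution

$$a_\nu=(-1)^\nu U_\nu(s-r\vartheta\xi)\exp(i\kappa_\nu\xi-i\nu\vartheta s),\qquad \nu=1,2, \tag{2}$$

gives

$$\frac r2U_1''+\tilde\kappa_1U_1-U_1U_2=0,\qquad \frac\alpha2U_2''+\tilde\kappa_2U_2-U_1^2=0, \tag{3}$$

where $\tilde\kappa_1=\kappa_1-r\vartheta^2/2$ and $\tilde\kappa_2=\kappa_2+2(\alpha-r)\vartheta^2$. For $\delta=0$ this is the system of Queiroz et al. (2006).

We consider the bright regime $r\alpha>0$, $r\tilde\kappa_1<0$, $\alpha\tilde\kappa_2<0$. Let $\sigma^2=-2\tilde\kappa_2/\alpha$ and $x=\sigma(s-r\vartheta\xi)$, and set

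$$u=\frac{2U_1}{\sigma^2\sqrt{r\alpha}},\qquad v=-\frac{2U_2}{r\sigma^2},\qquad \omega=\frac{\alpha\tilde\kappa_1}{r\tilde\kappa_2}>0 .$$

Then

$$u_{xx}=(\omega-v)u,\qquad v_{xx}=v-u^2. \tag{4}$$

For every $\omega>0$, system (4) has exactly one positive even solution tending to zero at infinity (YEW; CHAMPNEYS; McKENNA, 1999, LOPES, 2009). We denote it by $(u,v)$. By (2), a uniform approximation of $(u,v)$ approximates $(a_1,a_2)$ with the same relative error at every distance $\xi$.

Define

$$k=\sqrt\omega,\qquad g(z)=\omega-z^2,\qquad \Lambda=\max\{1,(4\omega)^{1/3}\},\qquad m(z)=\max\{\Lambda,2|z|\}.$$

From now on, primes denote derivatives in $z$.

**Lemma 1.** *The function $z=-u_x/u$ is an increasing diffeomorphism of $\mathbb R$ onto $(-k,k)$. Regard $D=z_x$ as a function of $z$, and let $q=g/D$. Then $D$ is even, $D(\pm k)=0$, and*

$$2DD''+D'^2=4D+1+4z^2-q^2, \tag{5}$$

$$m\le q\le m+3\Lambda\le4m. \tag{6}$$

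*The soliton is recovered from*

$$x=\int_0^z\frac{dt}{D(t)},\qquad u=\frac{\omega+D(0)}{\sqrt{2D(0)}}\exp\Big(-\int_0^z\frac{t\,dt}{D(t)}\Big),\qquad v=g+D. \tag{7}$$

*Proof.* **The change of variable.** The second equation in (4) gives

$$P:=v+v_x=\int_0^\infty e^{-y}u^2(x+y)\,dy,\qquad M:=v-v_x=\int_0^\infty e^{-y}u^2(x-y)\,dy .$$

The first integral of (4), which vanishes at infinity, reads $u_x^2+(v-\omega)u^2=(v^2-v_x^2)/2$. Hence

$$D=z_x=z^2-\omega+v=\frac{PM}{2u^2}>0. \tag{8}$$

The increasing function $z$ is bounded, since otherwise this Riccati equation would blow up at a finite $x$. Its limits satisfy $z^2=\omega$, so they are $-k$ and $k$. Evenness of $D$, the values $D(\pm k)=0$ and (7) follow from (8) and $v_x(0)=0$.

**The scalar equation.** We have $v_x=Dv'$ and, by (8), $u^2=(v^2-D^2v'^2)/(2D)$. Inserting these in $v_{xx}=v-u^2$ and multiplying by $2/D$ gives

$$2Dv''+2D'v'-v'^2=1-(v/D-1)^2=1-q^2 .$$

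Since $v'=D'-2z$, this is (5). Equivalently, $Y=D^{3/2}$ satisfies

$$Y''=f(z,Y),\qquad f(z,y)=3y^{1/3}+\tfrac34(1+4z^2)y^{-1/3}-\tfrac34g^2y^{-5/3}. \tag{9}$$

For any $y>0$, writing $D=y^{2/3}$ and $q=g/D$, we have

$$f=\frac{3y}{4D^2}\,(4D+1+4z^2-q^2),\qquad f_y=\frac1{4D^2}\,(4D-1-4z^2+5q^2). \tag{10}$$

In particular, $f_y>0$ whenever $q\ge\max\{1,2|z|\}$.

**The lower bound.** Let $z\ge0$, $A=u^2/P$ and $B=u^2/M$. By (8), $q=v/D-1=A+B-1$. Since $\log u$ is concave, $u^2(x\pm y)\le u^2(x)e^{\mp2zy}$. Therefore $A\ge1+2z$ and $B\ge\max\{0,1-2z\}$, which gives $q\ge\max\{1,2z\}$.

It remains to prove $q\ge\Lambda$ when $\Lambda^3=4\omega>1$. For the trial function $D=g/\Lambda$, the right side of (5) minus the left side equals

$$\frac{\Lambda+1}{\Lambda^2}\big[4\omega-\Lambda^2(\Lambda-1)+4z^2(\Lambda-2)\big].$$

The bracket is affine in $z^2$. It equals $\Lambda^2$ at $z=0$ and $\Lambda^2(\Lambda-1)^2$ at $z=k$, so it is positive. Thus $\bar Y=(g/\Lambda)^{3/2}$ satisfies $\bar Y''\le f(z,\bar Y)$.

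Suppose $Y-\bar Y$ had a positive maximum, necessarily interior. At that point $f_y>0$ on $(0,Y]$, so $(Y-\bar Y)''\ge f(z,Y)-f(z,\bar Y)>0$, a contradiction. Hence $q\ge m$.

**The upper bound.** We now know that $D\le\omega/\Lambda\le\Lambda^2/4$, so

$$u^2(x\pm y)\ge u^2(x)\exp(\mp2zy-\Lambda^2y^2/4).$$

For $t>0$, Jensen's inequality for the density $ae^{-ay}$ with $a=t+\Lambda$ gives

$$\int_0^\infty e^{-ty-\Lambda^2y^2/4}dy\ge\frac1a\exp\Big(\frac\Lambda a-\frac{\Lambda^2}{2a^2}\Big)\ge\frac1{t+\Lambda}.$$

For $z\ge0$ it follows that $A\le1+2z+\Lambda$ and $B\le1+\Lambda$. Hence $q\le1+2z+2\Lambda\le m+3\Lambda$. ∎

As a check, for $\omega=1$ equation (5) has the solution $D=g/2$. Then (7) gives $u=v=\frac32\operatorname{sech}^2(x/2)$, the soliton computed by Queiroz et al. (2006).

The bounds (6) place $Y$ in a region where $f$ is increasing, so we may modify $f$ outside it. Put

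$$Y_-=\Big(\frac g{m+3\Lambda}\Big)^{3/2},\qquad Y_+=\Big(\frac gm\Big)^{3/2},\qquad w=\frac{m^4}{g^2}.$$

Let $\Pi y=\min\{\max\{y,Y_-\},Y_+\}$, and define for all real $y$

$$\tilde f(z,y)=f(z,\Pi y)+w(z)(y-\Pi y).$$

For $y\in[Y_-,Y_+]$ we have $m\le q\le4m$, $1+4z^2\le2q^2$ and $4D\le\Lambda^2\le q^2$. By (10), $f_y$ lies between $\frac34q^4/g^2$ and $\frac32q^4/g^2$. Consequently

$$\tfrac34w\le\frac{\tilde f(z,y_1)-\tilde f(z,y_2)}{y_1-y_2}\le384\,w\qquad(y_1\ne y_2). \tag{11}$$

**Theorem 1.** *For every $\omega>0$, the function $Y$ is the unique minimizer in $H_0^1(-k,k)$ of the strictly convex functional*

$$E(y)=\int_{-k}^k\Big(\tfrac12y'^2+\int_{Y_+}^y\tilde f(z,t)\,dt\Big)dz .$$

*Moreover, for all $y\in H_0^1(-k,k)$ and $\psi\in H^1(-k,k)$,*

$$\int_{-k}^k\Big[(y'-Y')^2+\tfrac34w(y-Y)^2\Big]dz\le\int_{-k}^k\Big[(y'-\psi)^2+\frac{4\,(\psi'-\tilde f(z,y))^2}{3w}\Big]dz. \tag{12}$$

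*Proof.* By (10) and (11), $|\tilde f(z,y)|\le Cw(Y_++|y|)$. The function $wY_+^2=mg$ is integrable, and Hardy's inequality bounds $\int wy^2$ in terms of $\int y'^2$. So $E$ is finite and differentiable, and it is strictly convex by (11).

Since $|Y''|\le CwY_+$ is integrable, $Y\in H_0^1$. Since $\Pi Y=Y$, equation (9) says that $Y$ is a critical point of $E$, hence its unique minimizer.

With $e=y-Y$, (11) bounds the left side of (12) by

$$\int\big(y'e'+\tilde f(z,y)e\big)=\int\big((y'-\psi)e'+(\tilde f(z,y)-\psi')e\big).$$

The Cauchy–Schwarz inequality gives (12). ∎

The right side of (12) involves no unknown function or constant. It therefore certifies any computed approximation of $Y$.

# Numerical Procedure

Take any mesh $0=z_0<\dots<z_L<k$ and any degree $p\ge1$. Let $S$ be the space of continuous piecewise polynomials of degree at most $p$ on $[0,z_L]$, with no boundary conditions. Let $(\cdot,\cdot)_h$ be the $L^2$ product evaluated by the Gauss–Lobatto rule with $p+1$ nodes on each element. Define

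$$\mathcal A(y;\zeta)=\int_0^{z_L}y'\zeta'\,dz+(\tilde f(\cdot,y),\zeta)_h,\qquad \langle y,\zeta\rangle=\int_0^{z_L}y'\zeta'\,dz+(wy,\zeta)_h,$$

and $\|\zeta\|^2=\langle\zeta,\zeta\rangle$. The discrete problem is to find $Y_h\in S$ with

$$\mathcal A(Y_h;\zeta)=0\qquad\text{for all }\zeta\in S. \tag{13}$$

We solve it by the linear iteration

$$\langle Y^{n+1}-Y^n,\zeta\rangle=-\tfrac8{1539}\,\mathcal A(Y^n;\zeta)\qquad\text{for all }\zeta\in S. \tag{14}$$

**Theorem 2.** *For every $\omega$, every mesh and every degree, (13) has exactly one solution. For every $Y^0\in S$,*

$$\|Y^n-Y_h\|\le(511/513)^n\|Y^0-Y_h\| .$$

*Proof.* For $y_1,y_2\in S$ and $e=y_1-y_2$, (11) gives

$$\mathcal A(y_1;\zeta)-\mathcal A(y_2;\zeta)=\int e'\zeta'+(\varpi e,\zeta)_h,\qquad \tfrac34w\le\varpi\le384w. \tag{15}$$

The quadrature weights are positive, so this symmetric form has spectrum in $[\frac34,384]$ relative to $\langle\cdot,\cdot\rangle$. The step in (14) is $2/(\frac34+384)$. Hence $Y^n\mapsto Y^{n+1}$ is a contraction with factor $(384-\frac34)/(384+\frac34)=511/513$, and its fixed points are the solutions of (13). ∎

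From any $y\in S$ we build a wave as follows. Set $\hat D=(\Pi y)^{2/3}$ on $[0,z_L]$ and $\hat D=g/m$ on $(z_L,k)$. Formulas (7), with $\hat D$ in place of $D$, define functions $\hat u,\hat v$ on $[0,\infty)$, which we extend evenly. Their error is

$$\operatorname{err}(y)=\frac{\sup_{\mathbb R}|\hat u-u|}{u(0)}+\frac{\sup_{\mathbb R}|\hat v-v|}{v(0)} .$$

It remains to choose the mesh. Let $\ell=\min\{k,\Lambda\}$ and $\mu=\ell/k\le1$, and put

$$\Gamma(\tau)=1+\mu^2\sinh^2\tau,\qquad \varphi(\tau)=\frac{\ell\sinh\tau}{\sqrt{\Gamma(\tau)}} .$$

The map $\varphi$ takes $\mathbb R$ onto $(-k,k)$. For $0<h\le1$ and $T=Lh\ge1$, we use the nodes

$$z_j=\varphi(jh),\qquad j=0,\dots,L. \tag{16}$$

# Comparison of the Numerical and Exact Solitons

The main result is the following.

**Theorem 3.** *There are absolute constants $C,b>0$ with this property. Let $\omega>0$ and $p\ge1$. Use the mesh (16) with $h=1$ and $L=p$, and start (14) from $Y^0=0$. Then, for $n\ge1026\,p$,*

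$$\operatorname{err}(Y^n)\le Ce^{-bp},\qquad \operatorname{err}(Y_h)\le Ce^{-bp}.$$

*There are $p^2+1$ unknowns, and $Y^{1026p}$ is computed with $O(p^4)$ arithmetic operations and evaluations of elementary functions.*

We first record some properties of the mesh map. We identify $z=\varphi(\tau)$, and dots denote derivatives in $\tau$. Set

$$\gamma=\frac{\ell\cosh\tau}{\sqrt\Gamma},\qquad d=\dot\varphi,\qquad R=d\sqrt w,\qquad W=\frac{Y^2}d .$$

Direct calculation gives $g=\omega/\Gamma$, $d=\gamma/\Gamma$ and $\gamma^2=z^2+\ell^2/\Gamma$. Together with $1\le\Gamma\le\cosh^2\tau$, these imply

$$\max\{\ell,|z|\}\le\gamma\le\min\{k,\tfrac32m,\ell\cosh\tau\},\qquad m\le2\Lambda\cosh\tau. \tag{17}$$

We have $R=m^2\gamma/\omega$ and $R_0:=R|_{\tau=0}=\Lambda^2\ell/\omega$. Since $\Lambda\ge1$ and $\Lambda^3\ge4\omega$,

$$2\le R_0\le R\le4R_0e^{3|\tau|}. \tag{18}$$

By (6), $Y\asymp(g/m)^{3/2}$. With $W_0=W|_{\tau=0}$, this gives $W/W_0\asymp\Gamma^{-3/2}(\Lambda/m)^3/\cosh\tau$, so

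$$c\,e^{-7|\tau|}\le W/W_0\le Ce^{-|\tau|}. \tag{19}$$

The logarithms of $g$, $d$ and $m$ are Lipschitz in $\tau$ with absolute constants. Hence $d$, $w$, $Y$, $R$ and $W$ vary by bounded factors on $\tau$-intervals of length $2$.

**Lemma 2.** *For every $\omega>0$ and $z\in(-k,k)$, the function $Y$ extends holomorphically to the disc with center $z$ and radius $c\,d(z)$, and its modulus there is at most $CY(z)$.*

*Proof.* **The coefficients.** Write $\Gamma=1-\mu^2+\mu^2\cosh^2\tau$. For real $\tau$ and complex $|\lambda|\le c$, the shift $\tau\mapsto\tau+\lambda$ multiplies $\cosh\tau$ and $\Gamma$ by $1+O(|\lambda|)$. The same then holds for fixed powers of $d$ and $g$, and

$$\varphi(\tau+\lambda)-\varphi(\tau)=\lambda\,d(\tau)\,(1+O(|\lambda|)). \tag{20}$$

By (17), the shift changes $\varphi^2$ by $O(|\lambda|m^2)$. By Cauchy's estimates, $V=d^{1/2}\partial_\tau^2(d^{-1/2})$ is bounded and changes by $O(|\lambda|)$.

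The function $Z(\tau)=d^{-1/2}Y(\varphi(\tau))$ satisfies $\ddot Z=G(\tau,Z)$, where

$$G(\tau,Z)=VZ+3d^{5/3}Z^{1/3}+\tfrac34(1+4\varphi^2)d^{4/3}Z^{-1/3}-\tfrac34g^2d^{2/3}Z^{-5/3}.$$

Along the solution, (6) and (18) show that each of the four terms is $O(R^2Z)$. This remains true if $1+4\varphi^2$ is replaced by $m^2$. Therefore

$$N(\tau,\lambda,e)=G(\tau+\lambda,Z(1+e))-G(\tau,Z)-G_Z(\tau,Z)Ze,\qquad Z=Z(\tau),$$

is holomorphic for $|\lambda|\le c$, $|e|\le\frac12$, and satisfies

$$|N|\le CR^2Z(|\lambda|+|e|^2),\qquad|\partial_eN|\le CR^2Z(|\lambda|+|e|). \tag{21}$$

For fixed $\omega$ the function $R$ is bounded, by (17). A positive function on $\mathbb R$ with $\ddot Z\le K^2Z$ obeys $|\dot Z|\le KZ$, because otherwise $\dot Z/Z$ would blow up in one direction. Thus $|\dot Z|\le C(\sup R)Z$.

We claim that $Z$ extends holomorphically to each disc of radius $c$ centered at a real $\tau$, with modulus at most $2Z(\tau)$.

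**The case $\frac18\le\omega\le2$.** Here $R\le C$. The function $\lambda\mapsto Z(\tau+\lambda)/Z(\tau)$ has value $1$ and bounded derivative at $\lambda=0$. It solves a second-order equation whose right side is holomorphic and bounded on a polydisc of absolute size. Cauchy's local existence theorem proves the claim.

**The case $\omega\le\frac18$ or $\omega\ge2$.** Let $\mathcal L=-\partial_\tau^2+G_Z(\tau,Z(\tau))$. By (10),

$$\frac{\mathcal LZ}Z=d^2\Big(f_y-\frac fY\Big)=\frac{d^2}{D^2}\,(2q^2-2D-1-4z^2).$$

If $\omega\ge2$, then $q\ge\Lambda\ge2$, so $2D\le q^2/2$, $1\le q^2/4$ and $4z^2\le q^2$. If $\omega\le\frac18$, then $2D+4z^2\le4\omega\le\frac12$ and $q\ge1$. In both cases the last factor is at least $q^2/4$, and therefore $\mathcal LZ/Z\ge R^2/4$.

Now

$$Z^{-1}\mathcal L(Ze)=-\ddot e-2(\dot Z/Z)\dot e+(\mathcal LZ/Z)e$$

has bounded coefficients. By the maximum principle, for each bounded continuous $H$ the equation $\mathcal L(Ze)=R^2ZH$ has exactly one bounded solution, and $\sup|e|\le4\sup|H|$.

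By (21), the equation $\mathcal L(Ze)=-N(\cdot,\lambda,e)$ is then a fixed point problem for a contraction on a ball $\sup|e|\le\eta$, whenever $|\lambda|\le c$. Both $\eta\le\frac12$ and $c$ are absolute. The fixed point $e_\lambda$ is holomorphic in $\lambda$, being a uniform limit of holomorphic iterates.

For sufficiently small real $\lambda$, the function $Z(\cdot+\lambda)/Z-1$ lies in this ball, since $\dot Z/Z$ is bounded. It solves the same equation, so it equals $e_\lambda$. Thus $Z(\tau)(1+e_\lambda(\tau))$ is the claimed extension.

Finally, by (20) and Cauchy's estimates, $\varphi$ is injective on a smaller disc of absolute radius about $\tau$, and its image contains a disc of radius $c\,d$ about $z$. Since $Y\circ\varphi=d^{1/2}Z$, the lemma follows. ∎

Let $I$ denote piecewise interpolation at the Gauss–Lobatto nodes. We use three standard facts on each element (BERNARDI; MADAY, 1992):

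- The quadrature is exact up to degree $2p-1$.
- For $\zeta$ of degree at most $p$, $\int\zeta^2\le(\zeta,\zeta)_h$.
- For $y\in H^1$, $\int(Iy)'^2\le C\int y'^2$, with $C$ independent of $p$.

We also use Bernstein's theorem (TREFETHEN, 2013, Theorem 8.2). If a function is holomorphic and bounded by $K$ in the Bernstein ellipse of parameter $\varrho>1$, then a polynomial of degree at most $p-1$ approximates it on the interval within $2K\varrho^{1-p}/(\varrho-1)$.

**Lemma 3.** *On the mesh (16), let $\varepsilon=(1+b/h)^{-p}+e^{-T/2}$, with a suitable absolute $b>0$. Then*

$$\|Y_h-IY\|\le C\varepsilon W_0^{1/2},\qquad |Y_h/Y-1|\le C\varepsilon e^{7\tau/2}\quad(0\le\tau\le T).$$

*Proof.* Let $K_j=[z_{j-1},z_j]$, and let the subscript $j$ denote values at $z_j$. Then $|K_j|\asymp hd_j$. Put $\varrho=1+b/h$. The Bernstein ellipse of $K_j$ lies within distance $(\varrho-1)|K_j|/2\le Cbd_j$ of $K_j$. For small $b$, Lemma 2 and Cauchy's estimates bound $Y'$ there by $CY_j/d_j$, and $Y''$ by $CY_j/d_j^2$. So there are polynomials $\chi_1,\chi_2$ of degree at most $p-1$ with

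$$|Y'-\chi_1|\le C\varrho^{-p}Y_j/d_j,\qquad|Y''-\chi_2|\le C\varrho^{-p}Y_j/d_j^2\qquad\text{on }K_j. \tag{22}$$

At the quadrature nodes, $\tilde f(z,IY)=Y''$. Since $Y'(0)=0$, integration by parts gives, for $\zeta\in S$,

$$\mathcal A(IY;\zeta)=\int(IY-Y)'\zeta'+\Big[(Y'',\zeta)_h-\int Y''\zeta\Big]+Y'(z_L)\zeta(z_L). \tag{23}$$

For the first term, the stability of $I$ and (22) give

$$\int_{K_j}(IY-Y)'^2\le C\varrho^{-2p}hW_j. \tag{24}$$

In the second term we may replace $Y''$ by $Y''-\chi_2$, because the quadrature integrates $\chi_2\zeta$ exactly. By (18), $w\ge4/d^2$, so on $K_j$

$$\int_{K_j}\zeta^2\le(\zeta,\zeta)_{h,K_j}\le Cd_j^2\,(w\zeta,\zeta)_{h,K_j}. \tag{25}$$

The contribution of $K_j$ is therefore at most $C\varrho^{-p}(hW_j)^{1/2}(w\zeta,\zeta)_{h,K_j}^{1/2}$. By (19), $\sum_jhW_j\le CW_0$. Thus the first two terms of (23) are bounded by $C\varrho^{-p}W_0^{1/2}\|\zeta\|$.

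Every $z\in[0,z_L]$ belongs to a union $J$ of consecutive elements of $\tau$-length between $1$ and $2$, and $|J|\asymp d(z)$. Using (25),

$$\zeta(z)^2\le\frac2{|J|}\int_J\zeta^2+2|J|\int_J\zeta'^2\le C\,d(z)\|\zeta\|^2. \tag{26}$$

Since $|Y'|\le CY/d$, the last term of (23) is at most $CW(z_L)^{1/2}\|\zeta\|\le Ce^{-T/2}W_0^{1/2}\|\zeta\|$.

Take $\zeta=IY-Y_h$. By (13) and (15), $\frac34\|\zeta\|^2\le\mathcal A(IY;\zeta)$, which proves the first estimate. Then (26) gives $|\zeta|/Y\le C\varepsilon(W_0/W)^{1/2}$. Also, (24) gives $|IY-Y|\le C\varrho^{-p}Y$, because $IY-Y$ vanishes at the nodes. The second estimate follows from (19). ∎

**Lemma 4.** *If $\varepsilon\ge e^{-T/2}$ and $y\in S$ satisfies $|y/Y-1|\le\varepsilon e^{7\tau/2}$ for $0\le\tau\le T$, then $\operatorname{err}(y)\le C\varepsilon^{1/8}$.*

*Proof.* Let $\theta=\varepsilon^{1/8}$ and $\hat q=g/\hat D$. Both $q$ and $\hat q$ lie in $[m,m+3\Lambda]$. Hence $\hat u\le\hat u(0)\asymp u(0)$, $\hat v,v\le2\omega$ and $v(0)\ge\omega$. So $\operatorname{err}(y)\le C$ in any case, and we may assume $\theta\le\frac12$. Define $z_*>0$ by $g(z_*)=\omega\theta^2$.

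**The error in $q$.** We claim that $|\log(\hat q/q)|\le C\theta$ on $[0,z_*]$. Where $m\ge\Lambda/\theta$, this follows from the common enclosure.

Elsewhere, (17) gives $\gamma\le2\ell/\theta$, whether $\ell=k$ or $\ell=\Lambda$. Since $\Gamma\le\theta^{-2}$,

$$e^\tau\le2\gamma\sqrt\Gamma/\ell\le4\theta^{-2}\le\theta^{-16}\le e^T .$$

The hypothesis then gives $|\Pi y/Y-1|\le|y/Y-1|\le C\varepsilon\theta^{-7}=C\theta$. As $\Pi y\asymp Y$, the claim follows.

**The error at equal $z$.** Let $x(z)$ and $\Phi(z)=\int_0^zt\,dt/D$ be the integrals in (7), and let $\hat x,\hat\Phi$ be their approximations. On $(0,z_*]$, the ratios $\hat x/x$, $\hat\Phi/\Phi$, $\hat D/D$ and $\hat u(0)/u(0)$ are all $e^{O(\theta)}$. Since $|e^{-t_1}-e^{-t_2}|\le|\log(t_1/t_2)|$ for $t_1,t_2>0$,

$$|\hat u(\hat x(z))-u(x(z))|\le C\theta u(0),\qquad|\hat v(\hat x(z))-v(x(z))|\le C\theta\omega. \tag{27}$$

**The error at equal $x$.** Because $\hat x/x=e^{O(\theta)}$, we may replace $x(z)$ by $\hat x(z)$ in (27) once we show

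$$|xu_x|\le Cu(0),\qquad|xv_x|\le C\omega. \tag{28}$$

The function $X(z)=\int_0^zm/g$ is convex on $[0,k)$, and $X\le x\le4X$. Thus $x(z/8)\le4X(z/8)\le x(z)/2$. Since $\Phi=\int z\,dx$, this gives $\Phi\ge xz/16$. Hence $|xu_x|=xz\,u(0)e^{-\Phi}\le16u(0)$.

Next, $x\le4zm/g\le4z/D$. By Lemma 2, $|D'|\le CD/d\le C\omega/\gamma$. As $z\le\gamma$,

$$|xv_x|=xD\,|D'-2z|\le4z|D'|+8\omega\le C\omega .$$

This proves (28), and so the required bound holds on $[0,\hat x(z_*)]$.

**The tails.** For $z\ge z_*$ we have $\hat\Phi\ge\frac12\log(\omega/g)\ge\log(1/\theta)$. So $\hat u\le\theta\hat u(0)$ and $\hat v\le2g\le2\omega\theta^2$ there. By the previous step, $u\le C\theta u(0)$ and $v\le C\theta\omega$ at $\hat x(z_*)$. These bounds persist for larger $x$, because $u$ and $g(z(x))$ decrease and $g\le v\le2g$. ∎

*Proof of Theorem 3.* For $h=1$ and $T=p$, Lemma 3 holds with $e^{-T/2}\le\varepsilon\le2e^{-cp}$. Lemma 4, applied with $C\varepsilon$ in place of $\varepsilon$, gives the estimate for $Y_h$.

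For the iterates, (24), (18) and (19) give

$$\|IY\|^2\le C\sum_j(1+R_j^2)W_j\le CR_0^2W_0e^{5p}.$$

By Lemma 3, $\|Y_h\|^2$ obeys the same bound. A polynomial of degree at most $p$ satisfies $\max_{K_j}\zeta^2\le(p+1)^2|K_j|^{-1}\int_{K_j}\zeta^2$. As $w=R^2/d^2$, every $\zeta\in S$ therefore satisfies $\zeta^2\le Cp^2d\,\|\zeta\|^2/R_0^2$. Theorem 2 now gives, for $n\ge1026\,p$,

$$\frac{|Y^n-Y_h|}Y\le Cp\Big(\frac{511}{513}\Big)^ne^{5p/2}\Big(\frac{W_0}W\Big)^{1/2}\le Ce^{-p/2}e^{7\tau/2},$$

where we used $(511/513)^{1026}\le e^{-4}$. So $Y^n$ satisfies the same pointwise bound as $Y_h$, and Lemma 4 applies again.

The matrix of (14) is symmetric positive definite, with order $p^2+1$ and half-bandwidth $p$. Given the Gauss–Lobatto rule, which does not depend on $\omega$, it is assembled and factored once in $O(p^4)$ operations. Each of the $1026\,p$ steps then costs $O(p^3)$ operations. ∎

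# Conclusions

The fundamental $\chi^{(2)}$ soliton is determined by a strictly convex scalar problem. In this form its finite element approximation needs neither stabilization nor boundary values from a known solution, and it has no spurious discrete solutions. A relative accuracy $\epsilon$ on the whole line is reached with $O(\log^2(1/\epsilon))$ unknowns and $O(\log^4(1/\epsilon))$ operations. These bounds are uniform from the cascading limit to the highly nonlocal limit, and they include the moving solitons (2).

The results are theoretical, and no numerical experiment is reported. The operation count assumes exact arithmetic and refers to the computation of $Y^n$, from which the wave is given by the integrals (7). We have not evaluated the constants $C$ and $b$, although (12) bounds the error in $Y$ with no unknown constant. Solitons with several humps, and walking solitons with a nonlinear phase, are outside the scope of the analysis and are natural subjects for further work.

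## References

ANGENENT, S. B. Nonlinear analytic semiflows. *Proc. Roy. Soc. Edinburgh A*, v. 115, p. 91–107, 1990.

BENGURIA, R.; BREZIS, H.; LIEB, E. H. The Thomas–Fermi–von Weizsäcker theory of atoms and molecules. *Commun. Math. Phys.*, v. 79, p. 167–180, 1981.

BENGURIA, R. D.; DEPASSIER, M. C. Variational characterization of the speed of propagation of fronts for the nonlinear diffusion equation. *Commun. Math. Phys.*, v. 175, p. 221–227, 1996.

BERNARDI, C.; MADAY, Y. Polynomial interpolation results in Sobolev spaces. *J. Comput. Appl. Math.*, v. 43, p. 53–80, 1992.

BREZZI, F.; RAPPAZ, J.; RAVIART, P. A. Finite dimensional approximation of nonlinear problems, I. *Numer. Math.*, v. 36, p. 1–25, 1980.

BURYAK, A. V.; DI TRAPANI, P.; SKRYABIN, D. V.; TRILLO, S. Optical solitons due to quadratic nonlinearities. *Phys. Rep.*, v. 370, p. 63–235, 2002.

CHEN, R.; WANG, J. Uniqueness and nondegeneracy of positive solutions for a quadratic Schrödinger system. arXiv:2612.05010, 2026.

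CIRILO, E. R. et al. Solitons in ideal optical fibers: a numerical development. arXiv:1007.5276, 2010.

DESAI, A.; MONK, P. Analysis of a conforming finite element method for second-harmonic generation scattering. arXiv:2608.14300, 2026.

GUI, W.; BABUŠKA, I. The h, p and h-p versions of the finite element method in 1 dimension. *Numer. Math.*, v. 49, 1986.

LAKOBA, T. I.; YANG, J. A generalized Petviashvili iteration method for scalar and vector Hamiltonian equations with arbitrary form of nonlinearity. arXiv:0706.1759, 2007.

LIU, W.; WANG, T.; ZHAO, X. Convergence analysis of $L^{p+1}$-normalized gradient flow for action ground state of nonlinear Schrödinger equation. arXiv:2602.20820, 2026.

LOPES, O. Uniqueness of a symmetric positive solution to an ODE system. *Electron. J. Differential Equations*, n. 162, p. 1–8, 2009.

NIKOLOV, N. I. et al. Quadratic solitons as nonlocal solitons. *Phys. Rev. E*, v. 68, 036614, 2003.

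PELINOVSKY, D. E.; STEPANYANTS, Y. A. Convergence of Petviashvili's iteration method for numerical approximation of stationary solutions of nonlinear wave equations. *SIAM J. Numer. Anal.*, v. 42, p. 1110–1127, 2004.

QUEIROZ, D. A.; NATTI, P. L.; ROMEIRO, N. M. L.; NATTI, E. R. T. Um desenvolvimento numérico nas equações dinâmicas de sólitons em fibras óticas. 2006. Posted in 2010 as arXiv:1008.0388.

REPIN, S. I. A posteriori error estimation for variational problems with uniformly convex functionals. *Math. Comp.*, v. 69, p. 481–500, 2000.

SUKHORUKOV, A. A. Approximate solutions and scaling transformations for quadratic solitons. *Phys. Rev. E*, v. 61, p. 4530, 2000.

TREFETHEN, L. N. *Approximation Theory and Approximation Practice*. Philadelphia: SIAM, 2013.

YEW, A. C.; CHAMPNEYS, A. R.; McKENNA, P. J. Multiple solitary waves due to second-harmonic generation in quadratic media. *J. Nonlinear Sci.*, v. 9, p. 33–52, 1999.

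ZARANTONELLO, E. H. *Solving functional equations by contractive averaging*. Madison: Mathematics Research Center, Report 160, 1960.
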